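\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1.} }{\hfill$\square$\bigskip}

\newcommand{\G}{{\bf\Gamma}}
\newcommand{\Sg}[1]{{\bf\Sigma}^0_{#1}}
\newcommand{\Pg}[1]{{\bf\Pi}^0_{#1}}
\newcommand{\Dg}[1]{{\bf\Delta}^0_{#1}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\proj}{\mathrm{proj}}

\title{On bases for the Borel equivalence relations\\ outside a potential Borel class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Given a Borel class $\G$, we consider the Borel equivalence relations that are not potentially in $\G$, ordered by Borel reducibility. If $\G\subseteq\Pg2$, then the theorems of Silver and of Harrington, Kechris and Louveau provide a basis with one element. We prove that for every other Borel class there is no antichain basis, and that every basis has size at least continuum. The case $\G=\Sg2$ answers a question of Lecomte. We also prove that if a downward closed family of bounded potential complexity contains the universal $K_\sigma$ equivalence relation, then its complement has no finite basis.\bigskip

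\noindent{\it 2020 Mathematics Subject Classification.} Primary: 03E15. Secondary: 54H05.

\noindent{\it Keywords and phrases.} Borel equivalence relation, Borel reducibility, potential complexity, antichain basis, cocycle.

\section{Introduction}

This paper deals with the descriptive set theory of equivalence relations. Our terminology and notation follow [K]. All equivalence relations live on Polish spaces, and a {\bf Borel class} is one of the classes $\Sg\xi$, $\Pg\xi$, $\Dg\xi$, where $1\leq\xi<\omega_1$. Given equivalence relations $E$ on $X$ and $F$ on $Y$, a {\bf reduction} of $E$ to $F$ is a map $f:X\to Y$ with $E=(f\times f)^{-1}(F)$. We write $E\leq_BF$ if there is a Borel reduction, and $E\sqsubseteq_cF$ if there is an injective continuous one.

The Borel class of a relation is not preserved by $\leq_B$, but Louveau's potential class is (see [Lo]). A subset of $X^2$ is {\bf potentially} $\G$ if it belongs to $\G\big((X,\tau)^2\big)$ for some finer Polish topology $\tau$ on $X$. We denote by ${\cal N}_\G$ the class of Borel equivalence relations that are not potentially $\G$.

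One would like to characterize ${\cal N}_\G$ by a list of obstructions. A {\bf basis} for a quasi-ordered class is a subclass having a member below each member of the class. It is an {\bf antichain basis} if its members are pairwise incomparable. The two fundamental dichotomies of the subject give bases with one element. Here $\bE_0$ is eventual equality on $2^\omega$.

\begin{thm}\label{classical} Let $E$ be a Borel equivalence relation.\smallskip

(a) (Silver [S]) Either $E$ is potentially $\Dg1$, or $(2^\omega,=)\sqsubseteq_cE$. Equality on $2^\omega$ is not potentially $\Sg1$.\smallskip

(b) (Harrington-Kechris-Louveau [Ha-K-Lo]) Either $E$ is potentially $\Pg1$, or $\bE_0\sqsubseteq_cE$. The relation $\bE_0$ is not potentially $\Pg2$.\end{thm}

The first class left out is $\Sg2$. It cannot be described from above. Although Rosendal [R] proved that the relation $\ell_\infty$ of having bounded difference on $\mathbb{R}^\omega$ is universal among $K_\sigma$ equivalence relations, Wang [W1], [W2] recently showed that the $F_\sigma$ ones have no universal element, and not even a Borel upper bound.

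From below, Clemens, Lecomte and Miller [C-L-M] proved that ${\cal N}_\G$ has no minimum if $\G\supseteq\Sg2$. This leaves room for a basis with two or more elements, and that is what happens when the topology is kept fixed: Lecomte [L4] found a five element $\sqsubseteq_c$-antichain basis for the Borel equivalence relations that are not $\Sg2$. In Remark (3) following Theorem 1.3 of [L4], he raised the corresponding problem for Borel reducibility.\bigskip

\noindent{\bf Question} (Lecomte){\bf .} Does ${\cal N}_{\Sg2}$ have a $\leq_B$-antichain basis?\bigskip

We answer it in the negative, and we settle the same problem for all Borel classes. It turns out that Theorem \ref{classical} covers every case in which an antichain basis, or a small basis, exists.

\begin{thm}\label{main} Let $\G$ be a Borel class, and equip ${\cal N}_\G$ with $\leq_B$, with $\sqsubseteq_c$, or with any quasi-order between them. Exactly one of the following is true:\smallskip

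(a) $\G\subseteq\Pg2$, and ${\cal N}_\G$ has a basis with one element,\smallskip

(b) $\G\supseteq\Sg2$, the class ${\cal N}_\G$ has no antichain basis, and each of its bases has cardinality at least $2^{\aleph_0}$.\end{thm}

The proof rests on some explicit relations, which we now describe.\bigskip

\noindent{\bf Notation.} Fix a countable ordinal $\xi\geq2$, and let $\bH:=2\times2^\omega$. In Section 2 we define a compact set $\bK\subseteq(\{0\}\times2^\omega)\times(\{1\}\times2^\omega)$ which is the set of edges of an acyclic graph on $\bH$. We also define a $\Pg\xi$ set $\bS\subseteq\bK$ which is not separable from $\bK\setminus\bS$ by a potentially $\Sg\xi$ set. Let $\bF$ be the connectedness relation of this graph, and fix a compatible metric on $\bK$.

A {\bf coloring} is a map $\chi:\bK\to\{\mbox{primes}\}\cup\{\infty\}$ such that
\begin{itemize}
\item[-] $\chi^{-1}(\infty)=\bS$,
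\item[-] for each prime $p$, the set $Q_p:=\chi^{-1}(p)$ is $\Dg\xi$ (possibly empty),
\item[-] the diameter of $Q_p$ tends to $0$ as $p$ tends to infinity.
\end{itemize}
Let $\Lambda:=\bigoplus_{p\text{ prime}}\mathbb{Z}/p\mathbb{Z}$, written multiplicatively, with generators $a_p$. The {\bf support} $\supp(h)$ of $h\in\Lambda$ is the set of primes at which $h$ is nontrivial. The order of $h$ is the product of these primes. Let $\bG$ be the free product of $\Lambda$ with an infinite cyclic group generated by $a_\infty$, and let $\rho:\bG\to\Lambda$ be the retraction sending $a_\infty$ to $1$.\bigskip

\noindent{\bf Examples.} Let $\chi$ be a coloring and $(x,y)\in\bF$. Take a walk from $x$ to $y$, with successive edges $e_0,\dots,e_{m-1}$, and set
$$c_\chi(x,y):=a_{\chi(e_0)}^{\pm1}\cdots a_{\chi(e_{m-1})}^{\pm1}\in\bG,\qquad b_\chi:=\rho\circ c_\chi.$$
The exponent is $1$ for an edge crossed from $\{0\}\times2^\omega$ to $\{1\}\times2^\omega$, and $-1$ otherwise. As the graph is acyclic, the product does not depend on the walk. Thus $c_\chi$ is a {\bf cocycle}, i.e., $c_\chi(x,z)=c_\chi(x,y)c_\chi(y,z)$, and so is $b_\chi$. We get two equivalence relations on $\bH$:
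$$\bE^{\Sg\xi}_\chi:=\{(x,y)\in\bF\mid b_\chi(x,y)=1\},\qquad
\bE^{\Pg\xi}_\chi:=\{(x,y)\in\bF\mid c_\chi(x,y)\in\Lambda\}.$$
We will see that $\bE^\G_\chi$ belongs to ${\cal N}_\G$. The next result shows that no member of ${\cal N}_\G$ below it is minimal.

\begin{thm}\label{split} Let $\G$ be $\Sg\xi$ with $\xi\geq2$, or $\Pg\xi$ with $\xi\geq3$. Let $\chi$ be a coloring, and $E\leq_B\bE^\G_\chi$ be an equivalence relation on a Polish space $X$. Exactly one of the following is true:\smallskip

(a) the relation $E$ is potentially $\G$,\smallskip

(b) there are compact sets $C_0,C_1\subseteq X$ such that neither $E|C_0$ nor $E|C_1$ is potentially $\G$, while every equivalence relation Borel reducible to both of them is potentially $\G$.\end{thm}

The same examples apply to families that are not defined by a Borel class. It is proved in [C-L-M] that if a family of bounded potential complexity contains a non-smooth relation, then no single relation characterizes its complement. For families containing $\ell_\infty$, we show that finitely many relations do not suffice either.

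\begin{thm}\label{finite} Let $\cal F$ be a class of Borel equivalence relations which contains $\ell_\infty$ and is closed downward under $\leq_B$. Assume that, for some $\xi<\omega_1$, all its members are potentially $\Sg\xi$. Then the class of Borel equivalence relations outside $\cal F$ has no finite $\leq_B$-basis.\end{thm}

For instance, $\cal F$ may consist of the relations that are potentially in a given Borel Wadge class containing $\Sg2$. It may also consist of the relations reducible to a given Borel equivalence relation above $\ell_\infty$.\bigskip

\noindent{\bf Remarks.} (1) The class ${\cal N}_{\Sg2}$ does have minimal elements. By the theorem of Hjorth and Kechris [H-K], the countable power of $\bE_0$ is one. Theorem \ref{split} says that the minimal elements do not form a basis.\smallskip

\noindent(2) The counterexample for $\Sg2$ is only slightly more complex than $F_\sigma$. It is a difference of two $K_\sigma$ sets, and it has countable index in the treeable $K_\sigma$ relation $\bF$.\smallskip

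\noindent(3) For arbitrary Borel relations, a perfect antichain of minimal non-potentially closed sets was found in [L1]. Theorem \ref{classical}.(b) shows that transitivity rules out this phenomenon at that level.\smallskip

\noindent(4) We do not decide whether Theorem \ref{main}.(b) holds for every Borel Wadge class containing $\Sg2$, or within the class of orbit equivalence relations.\bigskip

Apart from classical facts, the only result that the proof of Theorem \ref{split} uses is the following one from [L2] (see also [L3]). A tree $T$ on $2\times2$ has {\bf acyclic levels} if, for each $n$, the graph on $2\times2^n$ joining $(0,s)$ to $(1,t)$ when $(s,t)\in T$ is acyclic. The set of infinite branches of $T$, seen as a subset of $2^\omega\times2^\omega$, is denoted by $\lceil T\rceil$.

\begin{thm}\label{DL} (Debs-Lecomte) Let $T$ be a tree with acyclic levels, $1\leq\xi<\omega_1$, and $S\in\Pg\xi(\lceil T\rceil)$. Let $X$ be a Polish space, and $D_0,D_1\subseteq X^2$ be disjoint analytic sets. If $D_0$ is not separable from $D_1$ by a potentially $\Sg\xi$ set, then there are continuous maps $u_0,u_1:2^\omega\to X$ such that $u_0\times u_1$ sends $S$ into $D_0$ and $\lceil T\rceil\setminus S$ into $D_1$.\end{thm}

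Our graph $\bK$ is a variant of the one in [L2], and equivalence relations generated by Borel sets of edges of such graphs appear in [C-L-M]. The new ingredient is the cocycle. Its recurrent values, which are Borel analogues of the essential values of ergodic theory (see [Sc]), have orders that a reduction must preserve. As a result, a relation that can be represented with two almost disjoint sets of primes is potentially $\G$. On the other hand, a relation below $\bE^\G_\chi$ which is not potentially $\G$ stays so on two compact sets whose sets of primes are almost disjoint.

Section 2 contains the construction of $\bK$ and $\bS$, and a Mycielski type lemma. Section 3 collects some general facts. In Sections 4 and 5 we compare almost disjoint sets of primes, for $\Sg\xi$ and for $\Pg\xi$ respectively. Theorem \ref{split} is proved in Section 6, and Theorems \ref{main} and \ref{finite} in Section 7.

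\section{A closed acyclic graph}

We use the following standard facts on changes of topology without further mention (see Section 13 in [K]). Countably many finer Polish topologies have a common Polish refinement. Countably many Borel sets can be made clopen, and countably many Borel maps can be made continuous. Hence the potentially $\Sg\xi$ sets are closed under countable unions, finite intersections, and preimages by maps $f\times f$ with $f$ Borel. Throughout the paper, $\xi\geq2$.\bigskip

\noindent{\bf Notation.} We define $T_n\subseteq2^n\times2^n$, $(s_n,t_n)\in T_n$ and $d_n\in2$ by induction, with $T_0:=\{(\emptyset,\emptyset)\}$ and
$$T_{n+1}:=\{(si,ti)\mid(s,t)\in T_n\wedge i\in2\}\cup\{(s_n0,t_n1)\}.$$
We make the choices in such a way that
$$(*)\qquad\forall n~~\forall(s,t)\in T_n~~\forall d\in2~~\exists m\geq n\quad(s_m,t_m)=(s0^{m-n},t0^{m-n})\wedge d_m=d.$$
This is possible since each level creates finitely many requirements: at each stage, we meet one of the oldest requirements not yet met. The set $T:=\bigcup_nT_n$ is a tree on $2\times2$. It is closed under appending the same finite sequence to both coordinates. We put
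$$\bK:=\big\{\big((0,\alpha),(1,\beta)\big)\mid(\alpha,\beta)\in\lceil T\rceil\big\},$$
and we identify $\bK$ with $\lceil T\rceil$.

The {\bf word} $w(\alpha,\beta)\in2^{\leq\omega}$ of an edge lists the digits $d_n$ for which $\alpha(n)\neq\beta(n)$, in increasing order of $n$. The word of an element of $T$ is defined in the same way. If $\xi=2$, let $\mathbb{C}:=2^\omega$. If $\xi\geq3$, let $\mathbb{C}$ be a subset of $2^\omega$ in $\Pg\xi\setminus\Sg\xi$. We set
$$\bS:=\{e\in\bK\mid w(e)\mbox{ is infinite and belongs to }\mathbb{C}\}.$$

\begin{lem}\label{graph} (a) For each $n$, the graph on $2\times2^n$ given by $T_n$ is connected and acyclic. The graph $\bK$ is acyclic.\smallskip

(b) The set $\bS$ is $\Pg\xi$ and not $\Sg\xi$.\end{lem}

\begin{pf} (a) The graph of $T_0$ is a single edge, and that of $T_{n+1}$ consists of two disjoint copies of the graph of $T_n$ joined by one edge. A cycle in $\bK$ would give a cycle in $T_n$ as soon as its vertices have distinct restrictions of length $n$.\medskip

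(b) The edges with an infinite word form a $G_\delta$ set on which $w$ is continuous, so $\bS$ is $\Pg\xi$. This $G_\delta$ set is dense in $\bK$ by $(*)$. It is also co-dense, since $(s0^\infty,t0^\infty)\in\bK$ if $(s,t)\in T$. By Baire's theorem it is not $F_\sigma$, which settles the case $\xi=2$.

Assume that $\xi\geq3$. By $(*)$, any element of $T$ with word $\sigma$ has, for each $d\in2$, an extension $(s_m0,t_m1)$ with word $\sigma d$. Iterating this gives a continuous $g:2^\omega\to\bK$ with $w(g(\gamma))=\gamma$. Then $\mathbb{C}=g^{-1}(\bS)$, so $\bS$ is not $\Sg\xi$.\end{pf}

\begin{lem}\label{myc} Let $G\subseteq\bH$ be comeager, and $R\subseteq\bH^2$ be an $F_\sigma$ set disjoint from $\bF$. Then there is a continuous map $\pi:\bH\to G$ such that $\pi[\bH]^2\cap R=\emptyset$, and $\pi\times\pi$ sends $\bS$ into $\bS$ and $\bK\setminus\bS$ into $\bK\setminus\bS$.\end{lem}

\begin{pf} Fix dense open sets $G_n$ with $\bigcap_nG_n\subseteq G$, and an increasing sequence of closed sets $R_n$ with union $R$. We construct $v_n\in2^{<\omega}$, and define $\pi_n:2^n\to2^{<\omega}$ by $\pi_0(\emptyset):=\emptyset$ and $\pi_{n+1}(si):=\pi_n(s)v_ni$. For $\varepsilon\in2$ and $s\in2^n$, put $U_{\varepsilon,s}:=\{\varepsilon\}\times N_{\pi_n(s)v_n}$. We require that, for $\varepsilon,\eta\in2$ and $s,t\in2^n$,
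\begin{itemize}
\item[(1)] $U_{\varepsilon,s}\subseteq G_n$,
\item[(2)] $(U_{\varepsilon,s}\times U_{\eta,t})\cap R_n=\emptyset$,
\item[(3)] if $(s,t)\in T_n$, then $(\pi_n(s),\pi_n(t))$ is in $T$ and has the same word as $(s,t)$.
\end{itemize}
Given this, we set $\pi(\varepsilon,\alpha):=(\varepsilon,\bigcup_n\pi_n(\alpha|n))$. By (1) and (2), the range of $\pi$ is contained in $G$ and its square misses $R$. By (3), $\pi\times\pi$ sends each edge to an edge with the same word.

It remains to carry out the construction. Suppose that $\pi_n$ satisfies (3). Finitely many successive extensions give $v$ such that $\{\varepsilon\}\times N_{\pi_n(s)v}\subseteq G_n$ for all $\varepsilon$ and $s$. The sequences $\pi_n(s)v$ have a common length $r$, and the graph of $T_r$ is connected. So the points $(\varepsilon,\pi_n(s)v0^\infty)$ lie in a single $\bF$-class, and no pair of them is in the closed set $R_n$. Hence there is $j$ such that (1) and (2) hold whenever $v_n$ extends $v0^j$.

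By $(*)$, we can choose such a $v_n$ and an integer $m$ with $(\pi_n(s_n)v_n,\pi_n(t_n)v_n)=(s_m,t_m)$ and $d_m=d_n$. Condition (3) at level $n+1$ is clear for the pairs $(si,ti)$. The remaining pair $(s_n0,t_n1)$ is sent to $(s_m0,t_m1)$, and both have word $w(s_n,t_n)d_n$.\end{pf}

\begin{cor}\label{notpot} The set $\bS$ is not separable from $\bK\setminus\bS$ by a potentially $\Sg\xi$ subset of $\bH^2$.\end{cor}

\begin{pf} Suppose that $W\in\Sg\xi\big((\bH,\tau)^2\big)$ separates them, where $\tau$ is a finer Polish topology. By 8.38 in [K], $\tau$ agrees with the usual topology on a comeager set $G$. Lemma \ref{myc}, with $R=\emptyset$, gives a map $\pi$ which is continuous into $(\bH,\tau)$. Then $\bS=\bK\cap(\pi\times\pi)^{-1}(W)$ is $\Sg\xi$, contrary to Lemma \ref{graph}.\end{pf}

\section{Some general facts}

\noindent{\bf Notation.} The {\bf path} of a pair $z=(x,y)\in\bF$ is the unique injective walk from $x$ to $y$. Let $\bF_m$ be the set of pairs whose path has $m$ edges. For $z\in\bF_m$, we call these edges $e_0(z),\dots,e_{m-1}(z)$, in order. The {\bf side} of $z$ is the first coordinate of $x$. The side and the colors of the edges determine $c_\chi(z)$. If $L\subseteq\bK$, then $\bF^L$ is the set of pairs whose path only uses edges of $L$. This is the connectedness relation of the graph $L$.

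\begin{lem}\label{paths} (a) The set $\bigcup_{k\leq m}\bF_k$ is compact, $\bF_m$ is $K_\sigma$, and each map $e_i:\bF_m\to\bK$ is continuous.\smallskip

(b) If $L\subseteq\bK$ is compact, then $\bF^L$ and $\bF\setminus\bF^L$ are $K_\sigma$.\end{lem}

\begin{pf} (a) The walks of a given length form a compact space. This gives the first assertion, and shows that $\bF_m$ is a difference of compact sets. If $z_k\to z$ in $\bF_m$, then any cluster point of the paths of the $z_k$ is a walk of length $m$ joining the two coordinates of $z$. It must be the path of $z$.\medskip

(b) By (a), $\bF^L\cap\bF_m$ is closed in $\bF_m$ for each $m$.\end{pf}

\begin{lem}\label{examples} (a) For each infinite set $A$ of primes, there is a coloring with values in $A\cup\{\infty\}$.\smallskip

\noindent Now let $\chi$ be any coloring.\smallskip

(b) For each prime $p$, the set $\{z\in\bF\mid p\in\supp(b_\chi(z))\}$ and its complement in $\bF$ are $\Sg\xi$.\smallskip

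(c) If $\G\in\{\Sg\xi,\Pg\xi\}$, then $\bE^\G_\chi$ is Borel and not potentially $\G$.\smallskip

(d) The relation $\bE^{\Sg\xi}_\chi$ is the difference of $\bF$ and a $\Sg\xi$ set. In particular, it is $\Pg\xi$ if $\xi\geq3$.\end{lem}

\begin{pf} (a) As $\xi\geq2$, the $\Sg\xi$ set $\bK\setminus\bS$ is the union of a sequence of pairwise disjoint $\Dg\xi$ sets. Using clopen sets, cut the $k$-th of them into finitely many pieces of diameter at most $2^{-k}$. Then give distinct colors from $A$ to the pieces.\medskip

(b) On $\bF_m$, the $p$-th coordinate of $b_\chi(z)$ only depends on the side of $z$ and on the set $\{i<m\mid e_i(z)\in Q_p\}$. We conclude by Lemma \ref{paths}.(a).\medskip

(c) The cocycle $c_\chi$ is Borel, by Lemma \ref{paths}.(a). Moreover, $\bE^{\Sg\xi}_\chi\cap\bK=\bS$ and $\bE^{\Pg\xi}_\chi\cap\bK=\bK\setminus\bS$. So Corollary \ref{notpot} applies.\medskip

(d) This follows from (b).\end{pf}

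The next lemma produces the recurrence that we need. Its proof adapts the usual separation argument for coloring analytic digraphs without long paths.

\begin{lem}\label{zigzag} Let $D,R_0,R_1$ be analytic relations on a Polish space $X$. At least one of the following is true:\smallskip

(a) the set $D$ is covered by finitely many Borel rectangles, each of which is disjoint from $R_0$ or from $R_1$,\smallskip

(b) for each $k\geq1$, there are $x_0,\dots,x_k\in\proj_0[D]$ and $y_0,\dots,y_{k-1}\in X$ such that $(x_i,y_i)\in R_0$ and $(x_{i+1},y_i)\in R_1$ for each $i<k$.\end{lem}

\begin{pf} Call a set {\bf thin} if it has a cover as in (a). By two applications of Lusin's separation theorem, an analytic rectangle disjoint from $R_0$ is contained in a Borel rectangle disjoint from $R_0$. The same holds for $R_1$. For an analytic set $M\subseteq X^2$, define the analytic sets
$$\begin{array}{l}
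M':=\{(x,y)\in M\mid\exists x'\in\proj_0[M]~~(x',y)\in R_0\},\\[2pt]
M'':=\{(x,y)\in M\mid\exists y'\in\proj_1[M]~~(x,y')\in R_1\}.
\end{array}$$
If $M'$ is thin, then so is $M$. Indeed, let $N\supseteq M'$ be a thin Borel set. The analytic rectangle $\proj_0[M\setminus N]\times\proj_1[M\setminus N]$ misses $R_0$, since $M\setminus N$ contains no point of $M'$. So $M\setminus N$ is thin, and hence $M$ is thin. By symmetry, if $M''$ is thin, then so is $M$.

Assume that (a) fails. Put $M_0:=D$, $M_{2i+1}:=M_{2i}'$ and $M_{2i+2}:=M_{2i+1}''$. None of these sets is thin, so we can pick $x_k\in\proj_0[M_{2k}]$. Given $x_{i+1}\in\proj_0[M_{2i+2}]$, there is $y_i\in\proj_1[M_{2i+1}]$ with $(x_{i+1},y_i)\in R_1$. There is then $x_i\in\proj_0[M_{2i}]$ with $(x_i,y_i)\in R_0$. This gives (b).\end{pf}

\noindent{\bf Definition.} Let $\G\in\{\Sg\xi,\Pg\xi\}$, and $A$ be a set of primes. An equivalence relation $E$ on $X$ is {\bf $(\G,A)$-supported} if there are a coloring $\chi$ and a Borel reduction $f$ of $E$ to $\bE^\G_\chi$ such that
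$$\supp\big(b_\chi(f(x),f(y))\big)\subseteq A\quad\mbox{ whenever }(f(x),f(y))\in\bF.$$
This property passes to the relations Borel reducible to $E$. The relation $\bE^\G_\chi$ has it if $\chi$ takes its values in $A\cup\{\infty\}$.\bigskip

\noindent{\bf Convention.} In Sections 4 and 5, $E$ is both $(\G,A)$-supported and $(\G,B)$-supported, with witnesses $(\chi,f)$ and $(\chi',f')$. We refine the topology of $X$ so that $f$ and $f'$ are continuous, and set
$$F:=(f\times f)^{-1}(\bF)\cap(f'\times f')^{-1}(\bF).$$
This is an $F_\sigma$ equivalence relation containing $E$. We write $b,c$ for the cocycles on $F$ obtained by composing $b_\chi,c_\chi$ with $f\times f$. Similarly, $b',c'$ come from $\chi'$ and $f'$.

\section{Almost disjoint supports for $\Sg\xi$}

\begin{thm}\label{sigma} Let $\xi\geq2$, and $E$ be both $(\Sg\xi,A)$-supported and $(\Sg\xi,B)$-supported.\smallskip

(a) If $A\cap B$ is finite, then $E$ is potentially $\Sg\xi$.\smallskip

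(b) If $A\cap B$ is empty, then $E\leq_B\ell_\infty$.\end{thm}

\begin{pf} For $z\in F$, the three conditions $z\in E$, $b(z)=1$ and $b'(z)=1$ are equivalent. For $g,g'\in\Lambda$, set
$$D_{g,g'}:=\{z\in F\mid b(z)=g\wedge b'(z)=g'\}.$$

\noindent{\bf Claim.} {\it If $\supp(g)\not\subseteq A\cap B$, then $D_{g,g'}$ is covered by finitely many Borel rectangles disjoint from $E$.}\medskip

We may assume that $D_{g,g'}$ is nonempty, so that $\supp(g)\subseteq A$ and $\supp(g')\subseteq B$. The two supports are then different, and so are the orders of $g$ and $g'$. Choose $k\geq1$ such that exactly one of $g^k$ and $g'^k$ is trivial.

Apply Lemma \ref{zigzag} with $D=R_0=D_{g,g'}$ and $R_1=E$. In case (b) of that lemma, we would have $(x_0,x_k)\in F$, $b(x_0,x_k)=g^k$ and $b'(x_0,x_k)=g'^k$. This is impossible, as $b$ and $b'$ are trivial on the same pairs. So case (a) holds, and we discard the rectangles disjoint from $D_{g,g'}$.\hfill$\diamond$\medskip

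Let $O$ be the union of the countably many rectangles given by the claim. We refine the topology again so that $O$ is open. If $z\in F\setminus O$, then $\supp(b(z))\subseteq A\cap B$. As $O$ misses $E$, it follows that
$$E=\{z\in F\setminus O\mid\forall p\in A\cap B~~p\notin\supp(b(z))\}.$$
If $A\cap B$ is finite, then this set is $\Sg\xi$, by Lemma \ref{examples}.(b). This proves (a).\medskip

Now assume that $A\cap B=\emptyset$, so that $E=F\setminus O$. We reduce $E$ to $\ell_\infty$ by means of distance functions, in the spirit of [R]. For $(x,y)\in F$, let $l(x,y)$ and $l'(x,y)$ be the lengths of the paths of $(f(x),f(y))$ and $(f'(x),f'(y))$. Define a metric $d$ on $X$, with values in $\omega\cup\{\infty\}$, by
$$d(x,y):=\left\{\begin{array}{ll}
0&\mbox{if }x=y,\\
1+l(x,y)+l'(x,y)&\mbox{if }x\neq y\mbox{ and }(x,y)\in E,\\
\infty&\mbox{otherwise.}\end{array}\right.$$
By Lemma \ref{paths}.(a) and the equality $E=F\setminus O$, the set $\{d\leq m\}$ is closed for each $m\in\omega$. So $\{d>m\}$ is a countable union of open rectangles.

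Fix $m$ and one of these rectangles $U\times V$. We construct Borel sets $B_0:=U,B_1,\dots,B_m$ such that
$$d(B_i,V)>m-i\quad\mbox{ and }\quad B_i\supseteq\{x\mid\exists j<i~~d(x,B_j)\leq i-j\}.$$
At step $i$, the set on the right is analytic. By the triangle inequality, it misses the analytic set $\{x\mid d(x,V)\leq m-i\}$. So Lusin's theorem provides $B_i$.

Let $\varphi(x)$ be the least $i$ with $x\in B_i$, or $m+1$ if there is none. Then $\varphi$ is Borel and $1$-Lipschitz for $d$. It equals $0$ on $U$ and $m+1$ on $V$. Enumerate as $(\varphi_k)_{k\in\omega}$ the functions obtained for all $m$ and all the rectangles. We get
$$\sup_k|\varphi_k(x)-\varphi_k(y)|=d(x,y),$$
so that $x\mapsto(\varphi_k(x))_{k\in\omega}$ reduces $E$ to $\ell_\infty$.\end{pf}

\section{Almost disjoint supports for $\Pg\xi$}

In $\bE^{\Pg\xi}_\chi$, the edges colored by primes join equivalent points. Their colors become visible after conjugation. Indeed, the normal form theorem for free products shows that $\Lambda$ is {\bf malnormal} in $\bG$: if $g\in\bG\setminus\Lambda$ and $h\in\Lambda$, then $g^{-1}hg\in\Lambda$ only when $h=1$. We first check that a single value of the cocycle does not create any complexity.

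\begin{lem}\label{onevalue} Let $\chi$ be a coloring, and $h\in\Lambda$. There is a $\Sg\xi$ set $W_h\subseteq\bH^2$ which contains $\bF\setminus\bE^{\Pg\xi}_\chi$ and is disjoint from $\{z\in\bF\mid c_\chi(z)=h\}$.\end{lem}

\begin{pf} Let $z\in\bF_m$ with $c_\chi(z)\notin\Lambda$. The edges $e_i(z)$ are distinct, so their mutual distances exceed some rational $\delta>0$. Choose an integer $N$ above the elements of $\supp(h)$ and above the finite colors of these edges, such that $Q_p$ has diameter less than $\delta$ if $p\geq N$. Let $W$ be the set of $z'\in\bF_m$ such that
\begin{itemize}
\item[-] $z'$ has the same side as $z$,
\item[-] the mutual distances of the edges $e_i(z')$ exceed $\delta$,
\item[-] $\min\big(\chi(e_i(z')),N\big)=\min\big(\chi(e_i(z)),N\big)$ for each $i<m$.
\end{itemize}
Then $z\in W$, and $W$ is $\Sg\xi$ since it only involves finitely many of the sets $Q_p$.

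Let $z'\in W$. If no prime $p\geq N$ colors an edge of its path, then $z'$ has the same sequence of colors as $z$, and $c_\chi(z')=c_\chi(z)\neq h$. Otherwise, such a prime $p$ colors exactly one edge of the path, by the choice of $N$. Then $p\in\supp(b_\chi(z'))$, whereas $p\notin\supp(h)$ and $\rho(h)=h$. So again $c_\chi(z')\neq h$.

Only countably many sets $W$ arise in this way, and we let $W_h$ be their union.\end{pf}

\begin{thm}\label{pi} Let $\xi\geq3$, and $E$ be both $(\Pg\xi,A)$-supported and $(\Pg\xi,B)$-supported. If $A\cap B$ is finite, then $E$ is potentially $\Pg\xi$.\end{thm}

\begin{pf} For $z\in F$, the three conditions $z\in E$, $c(z)\in\Lambda$ and $c'(z)\in\Lambda$ are equivalent. When they hold, $c(z)=b(z)$ and $c'(z)=b'(z)$. For $g,g'\in\bG$, set
$$D_{g,g'}:=\{z\in F\mid c(z)=g\wedge c'(z)=g'\}.$$

\noindent{\bf Claim.} {\it Let $g,g'\in\bG\setminus\Lambda$ and $h_0,h_0',h_1,h_1'\in\Lambda$, with $\supp(h_0h_1^{-1})\not\subseteq A\cap B$. Then $D_{g,g'}$ is covered by finitely many Borel rectangles, each of which is disjoint from $D_{h_0,h_0'}$ or from $D_{h_1,h_1'}$.}\medskip

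We may assume that $D_{h_0,h_0'}$ and $D_{h_1,h_1'}$ are nonempty. Then the supports of $h:=h_0h_1^{-1}$ and $h':=h_0'(h_1')^{-1}$ are contained in $A$ and $B$ respectively, so they are different. Choose $k\geq1$ such that exactly one of $h^k$ and $h'^k$ is trivial.

Apply Lemma \ref{zigzag} with $D=D_{g,g'}$ and $R_i=D_{h_i,h_i'}$, and suppose that case (b) holds. Then $c(x_0,x_k)=h^k$ and $c'(x_0,x_k)=h'^k$. As $x_0,x_k\in\proj_0[D]$, there are $\bar x_0,\bar x_k$ with $(x_0,\bar x_0),(x_k,\bar x_k)\in D$. We get
$$c(\bar x_0,\bar x_k)=g^{-1}h^kg\quad\mbox{ and }\quad c'(\bar x_0,\bar x_k)=(g')^{-1}h'^kg'.$$
By malnormality, exactly one of these two elements is in $\Lambda$, which is impossible. So case (a) holds.\hfill$\diamond$\medskip

We refine the topology so that the countably many rectangles given by the claim are open. For $h\in\Lambda$, consider the $F_\sigma$ set
$$M_h:=\bigcup_{h'\in\Lambda}\overline{D_{h,h'}}.$$
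It contains each $z\in E$ with $c(z)=h$. If $z\in F\setminus E$ belongs to both $M_{h_0}$ and $M_{h_1}$, then the claim implies that $\supp(h_0h_1^{-1})\subseteq A\cap B$. Only finitely many elements of $\Lambda$ have their support in $A\cap B$. So each $z\in F\setminus E$ belongs to only finitely many of the sets $M_h$.

Let $W_h$ be given by Lemma \ref{onevalue} for $\chi$. We assert that
$$X^2\setminus E=(X^2\setminus F)\cup\bigcup_{I\subseteq\Lambda\text{ finite}}\Big(\bigcap_{h\in I}(f\times f)^{-1}(W_h)\ \setminus\bigcup_{h\in\Lambda\setminus I}M_h\Big).$$
If $z\in F\setminus E$, then $z$ belongs to the term indexed by $I=\{h\mid z\in M_h\}$. If $z\in E$ and $h:=c(z)$, then $z$ is in $F\cap M_h$ and not in $(f\times f)^{-1}(W_h)$, so it belongs to no term. This proves the equality. As $\xi\geq3$, every $G_\delta$ set is $\Sg\xi$, and hence the right-hand side is $\Sg\xi$.\end{pf}

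\section{Splitting a relation below $\bE^\G_\chi$}

In this section, $\G$, $\chi$, $X$ and $E$ are as in Theorem \ref{split}, and $E$ is not potentially $\G$. Let $f$ be a Borel reduction of $E$ to $\bE^\G_\chi$. We refine the topology of $X$ so that $f$ is continuous. This is harmless, since a compact set for the new topology is compact for the old one, and the two topologies agree on it.\bigskip

\noindent{\bf Notation.} We now write $F$, $F_m$ and $F^L$ for the preimages of $\bF$, $\bF_m$ and $\bF^L$ by $f\times f$. For $z\in F_m$, we write $e_i(z)$ instead of $e_i((f\times f)(z))$. We set
$$P:=\left\{\begin{array}{ll}E&\mbox{if }\G=\Sg\xi,\\ F\setminus E&\mbox{if }\G=\Pg\xi.\end{array}\right.$$
The set $P$ is not potentially $\Sg\xi$. In the second case, this is because $X^2\setminus F$ is $G_\delta$ and $\xi\geq3$. We call a set {\bf small} if it is contained in a potentially $\Sg\xi$ subset of $P$. The small sets form a $\sigma$-ideal which does not contain $P$.

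The first lemma turns a restriction on the edges into a restriction on the points.

\begin{lem}\label{restrict} Let $L\subseteq\bK$ be compact, and $A$ be the set of primes in $\chi[L]$. If $P\cap F^L$ is not small, then there is a compact set $C\subseteq X$ such that $E|C$ is $(\G,A)$-supported and not potentially $\G$.\end{lem}

\begin{pf} The set $F^L$ is $F_\sigma$. If a potentially $\Sg\xi$ set separated $P\cap F^L$ from $F^L\setminus P$, then its intersection with $F^L$ would show that $P\cap F^L$ is small. So Theorem \ref{DL} and Lemma \ref{graph} give a continuous map $u:\bH\to X$ such that $u\times u$ sends $\bS$ into $P\cap F^L$ and $\bK\setminus\bS$ into $F^L\setminus P$.

As $F^L$ is an equivalence relation, $u\times u$ sends all of $\bF$ into $F^L$. Hence
$$R:=(u\times u)^{-1}(F\setminus F^L)$$
is disjoint from $\bF$. It is $F_\sigma$, by Lemma \ref{paths}.(b). Let $\pi$ be given by Lemma \ref{myc} for $R$ and $G=\bH$. We put $v:=u\circ\pi$ and $C:=v[\bH]$.

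The set $C$ is compact, and $F\cap C^2\subseteq F^L$. Thus any path between two points of $f[C]$ has its colors in $A\cup\{\infty\}$. So $f|C$ witnesses that $E|C$ is $(\G,A)$-supported.

Suppose that $E|C$ is potentially $\G$. Let $W:=E\cap C^2$ if $\G=\Sg\xi$, and $W:=C^2\setminus E$ if $\G=\Pg\xi$. Then $W$ is potentially $\Sg\xi$ and $W\cap F=P\cap C^2$. The map $v\times v$ sends $\bS$ into $P$ and $\bK\setminus\bS$ into $F\setminus P$. So $(v\times v)^{-1}(W)$ separates $\bS$ from $\bK\setminus\bS$, contrary to Corollary \ref{notpot}.\end{pf}

\begin{lem}\label{two} There are a finite set $L_*\subseteq\bK$ and a clopen set $V\subseteq\bK$ such that, with $L_0:=V\cup L_*$ and $L_1:=(\bK\setminus V)\cup L_*$, neither $P\cap F^{L_0}$ nor $P\cap F^{L_1}$ is small.\end{lem}

\begin{pf} Fix $m$ such that $P\cap F_m$ is not small. Among the Borel subsets of $P\cap F_m$ that are not small, choose $D$ for which
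$$J:=\{i<m\mid e_i\mbox{ is constant on }D\}$$
has the largest possible size. Let $L_*$ be the set of the values taken on $D$ by the maps $e_i$ with $i\in J$. By the choice of $D$, the set $\{z\in D\mid e_i(z)=e\}$ is small for each $i\in m\setminus J$ and each $e\in\bK$.

There are countably many clopen sets $U\subseteq\bK$. Remove from $D$ all those sets $P\cap F^{U\cup L_*}$ that are small. The remaining set $D^*$ is not small. Pick $z\in D^*$. Since a finite union of small sets cannot cover $D^*$, there is $z'\in D^*$ such that $e_i(z')\neq e_j(z)$ for all $i\in m\setminus J$ and $j<m$.

Choose a clopen set $V$ containing all the edges $e_j(z)$, and none of the edges $e_i(z')$ with $i\in m\setminus J$. Then $z\in P\cap F^{L_0}$ and $z'\in P\cap F^{L_1}$. As $z$ and $z'$ were not removed, these two sets are not small.\end{pf}

\begin{pf}[Proof of Theorem \ref{split}] A restriction of a potentially $\G$ relation is potentially $\G$, so (a) and (b) exclude each other. Assume that (a) fails, and take $L_*,V,L_0,L_1$ as in Lemma \ref{two}. For $i\in2$, let $A_i$ be the set of primes in $\chi[L_i]$.

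If $p\in A_0\cap A_1$, then either $p\in\chi[L_*]$, or $Q_p$ meets both $V$ and $\bK\setminus V$. In the latter case, the diameter of $Q_p$ is at least the distance between these two disjoint compact sets. Since the diameters tend to $0$, the set $A_0\cap A_1$ is finite.

Lemma \ref{restrict} gives compact sets $C_0,C_1$ such that $E|C_i$ is $(\G,A_i)$-supported and not potentially $\G$. A relation Borel reducible to both $E|C_0$ and $E|C_1$ is $(\G,A_0)$-supported and $(\G,A_1)$-supported. It is therefore potentially $\G$, by Theorem \ref{sigma}.(a) or Theorem \ref{pi}.\end{pf}

\section{Bases}

\begin{pf}[Proof of Theorem \ref{main}] Let $\leq$ be the given quasi-order. Each Borel class is either contained in $\Pg2$ or contains $\Sg2$, and not both. If $\G\subseteq\Sg1$, then equality on $2^\omega$ forms a basis, by Theorem \ref{classical}.(a). If $\Pg1\subseteq\G\subseteq\Pg2$, then $\bE_0$ forms a basis, by Theorem \ref{classical}.(b).

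Next let $\G$ be $\Sg\xi$ with $\xi\geq2$, or $\Pg\xi$ with $\xi\geq3$. Suppose that $\cal B$ is an antichain basis for ${\cal N}_\G$, and fix a coloring $\chi$. By Lemma \ref{examples}.(c), there is $E\in{\cal B}$ with $E\leq\bE^\G_\chi$. Let $C_0,C_1$ be given by Theorem \ref{split}. For $i\in2$, there is $E_i\in{\cal B}$ with $E_i\leq E|C_i$. As $E|C_i\sqsubseteq_cE$ and $\cal B$ is an antichain, $E_i=E$. So $E$ is Borel reducible to both $E|C_0$ and $E|C_1$. It is therefore potentially $\G$, a contradiction.

Now let $(A_\alpha)_{\alpha\in2^\omega}$ be a family of infinite sets of primes with pairwise finite intersections. By Lemma \ref{examples}.(a), there is a coloring $\chi_\alpha$ with values in $A_\alpha\cup\{\infty\}$. Each relation $\bE^\G_{\chi_\alpha}$ is in ${\cal N}_\G$ and is $(\G,A_\alpha)$-supported. By Theorems \ref{sigma} and \ref{pi}, no member of ${\cal N}_\G$ is below two of them. So each basis has at least $2^{\aleph_0}$ members.

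Finally, let $\G=\Dg\xi$ with $\xi\geq3$. By Lemma \ref{examples}.(d), a relation Borel reducible to some $\bE^{\Sg\xi}_\chi$ is potentially $\Pg\xi$. It is thus potentially $\Dg\xi$ exactly when it is potentially $\Sg\xi$. The two previous arguments only involve such relations when they are run for $\Sg\xi$, so they also apply to ${\cal N}_{\Dg\xi}$.\end{pf}

\begin{pf}[Proof of Theorem \ref{finite}] We may assume that $\xi\geq2$. Let $(A_k)_{k\in\omega}$ be pairwise disjoint infinite sets of primes, and $\chi_k$ be a coloring with values in $A_k\cup\{\infty\}$. By Lemma \ref{examples}.(c), the relations $\bE^{\Sg\xi}_{\chi_k}$ are Borel and lie outside $\cal F$. A finite basis for the complement of $\cal F$ would have a member $E$ below two of them. By Theorem \ref{sigma}.(b), $E\leq_B\ell_\infty$. Hence $E\in{\cal F}$, a contradiction.\end{pf}

\section{References}

\noindent[C-L-M]\ \ J. D. Clemens, D. Lecomte and B. D. Miller, Dichotomy theorems for families of non-cofinal essential complexity, {\it Adv. Math.} 304 (2017), 285-299

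\noindent[Ha-K-Lo]\ \ L. A. Harrington, A. S. Kechris and A. Louveau, A Glimm-Effros dichotomy for Borel equivalence relations, {\it J. Amer. Math. Soc.} 3 (1990), 903-928

\noindent[H-K]\ \ G. Hjorth and A. S. Kechris, Recent developments in the theory of Borel reducibility, {\it Fund. Math.} 170 (2001), 21-52

\noindent[K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

\noindent[L1]\ \ D. Lecomte, On minimal non-potentially closed subsets of the plane, {\it Topology Appl.} 154 (2007), 241-262

\noindent[L2]\ \ D. Lecomte, How can we recognize potentially $\Pg\xi$ subsets of the plane?, {\it J. Math. Log.} 9 (2009), 39-62

\noindent[L3]\ \ D. Lecomte, Potential Wadge classes, {\it Mem. Amer. Math. Soc.} 221, 1038 (2013)

\noindent[L4]\ \ D. Lecomte, On the complexity of Borel equivalence relations with some countability property, arXiv:1805.09167

\noindent[Lo]\ \ A. Louveau, Ensembles analytiques et bor\'eliens dans les espaces produits, {\it Ast\'erisque} 78 (1980)

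\noindent[R]\ \ C. Rosendal, Cofinal families of Borel equivalence relations and quasiorders, {\it J. Symbolic Logic} 70 (2005), 1325-1340

\noindent[S]\ \ J. H. Silver, Counting the number of equivalence classes of Borel and coanalytic equivalence relations, {\it Ann. Math. Logic} 18 (1980), 1-28

\noindent[Sc]\ \ K. Schmidt, {\it Cocycles on Ergodic Transformation Groups}, Macmillan Lectures in Mathematics 1, 1977

\noindent[W1]\ \ R. Wang, There is no universal $F_\sigma$ equivalence relation, arXiv:2610.31052

\noindent[W2]\ \ R. Wang, No Borel upper bound for the $F_\sigma$ equivalence relations, arXiv:2611.02531

\end{document}
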